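# Sharp asymptotics for the number of generations entirely visited by a recurrent random walk on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be the largest generation entirely visited in $n$ steps by a recurrent random walk in random environment on a supercritical Galton–Watson tree. Andreoletti and Debs found the limit of $R_n/\log n$. For every environment in their class and in every recurrent regime, we give a deterministic sequence $r_n$ such that $R_n-r_n$ is tight. We also compute the almost sure upper and lower limits of $(R_n-r_n)/\log\log n$. For non-lattice environments, apart from one critical case, we obtain the limit law.

## 1. Introduction and results

We work with the model of Andreoletti and Debs [3].

*The environment.* Let $\mathbb T$ be a Galton–Watson tree rooted at $\phi$. The children of each vertex carry positive marks $A(\cdot)$, and these vectors of marks are i.i.d. copies of $(A_1,\dots,A_N)$. We write $|x|$ for the generation of $x$, $\overleftarrow x$ for its parent and $x_i$ for its ancestor in generation $i$. The size of generation $k$ is $Z_k$, and the root is given an extra parent $\overleftarrow\phi$. As in [3], we assume throughout that
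$$N\le N_0,\qquad \epsilon_0\le A_i\le 1/\epsilon_0,\qquad E[N]>1, \tag{1.1}$$
and that the marks are not almost surely equal to one constant. We do not need the $A_i$ to be independent of $N$. Set
$$V(x)=-\sum_{i=1}^{|x|}\log A(x_i),\qquad \psi(t)=\log E\sum_{i\le N}A_i^t .$$

*The walk.* From $x\in\mathbb T$, the walk $X$ moves to a child $y$ with weight $A(y)$ and to $\overleftarrow x$ with weight $1$. From $\overleftarrow\phi$ it moves to $\phi$. We start it at $\overleftarrow\phi$, which only shifts time by one. The law of the environment is $P$, the quenched law is $\mathbb P^{\mathcal E}$ and the annealed law is $\mathbb P$. A star denotes conditioning on survival of $\mathbb T$, an event of probability $\pi>0$. "Almost surely" always refers to this event.

*The recurrence criteria.* The walk is recurrent if and only if $\chi:=\min_{[0,1]}\psi\le0$, which we assume. There are three regimes [12, 18]:

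- **(PR)** $\chi<0$, or $\chi=0<\psi'(1)$. The walk is positive recurrent.
- **(SL)** $\psi(1)=\psi'(1)=0$. It is null recurrent and slow.
- **(SD)** $\psi(1)=0>\psi'(1)$. It is null recurrent and diffusive or subdiffusive. Here we put $\kappa=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$.

Let $b_n=n$ in (PR) and $b_n=n/\log n$ in (SL). In (SD), let $b_n$ be $n^{1/\kappa}$, $\sqrt{n\log n}$ or $\sqrt n$ according as $\kappa<2$, $\kappa=2$ or $\kappa>2$.

*The largest generation entirely visited.* Our object is
$$R_n=\sup\{k\ge1:\ \text{every } x \text{ with } |x|=k \text{ is visited by time } n\}.$$
The main theorem of [3] states that, almost surely,
$$R_n\sim\frac{\log b_n}{\gamma},\qquad\text{where}\quad\gamma=\inf_{t>0}\frac{\psi(-t)}t>0$$
is the constant denoted there by $\tilde\gamma$. To our knowledge nothing finer has been proved. The later papers [2, 4] concern deeper generations. Limit laws for cover times of finite trees are known when the bias is constant: see Bai [5] for the $\lambda$-biased walk, and [8, 10] for the simple walk on the binary tree.

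The next term depends on the upper edge of the potential. Let $\alpha$ be the essential supremum of $\max_i(-\log A_i)$, and let
$$p=E\,\#\{i\le N:-\log A_i=\alpha\}.$$
The function $t\mapsto-t\psi'(-t)-\psi(-t)$ increases from $-\psi(0)$ to $-\log p$. Hence, if $p<1$, the infimum defining $\gamma$ is attained at a unique $\theta\in(0,\infty)$, and $\gamma<\alpha$. This is the case whenever the marks have no atoms. If $p\ge1$, then $\gamma=\alpha$ and we put $\theta=\infty$. Define
$$D(x)=\gamma|x|-V(x),\qquad D_m=\min_{|x|=m}D(x),\qquad M_m=\max_{|x|=m}V(x)=\gamma m-D_m,$$
$$\Psi(t)=\psi(-t)-\gamma t,\qquad \Lambda_u=\inf_{t\ge0}\{t+u\Psi(t)\}.$$
Let $d_m$ be the smallest median of $D_m$ under $P^*$, and set
$$h(u)=\begin{cases}\frac3{2\theta}\log u& (p<1),\\ d_{\lfloor u\rfloor}-\log\Lambda_u&(p=1),\\ -\log u&(p>1),\end{cases}\qquad r_n=\frac1\gamma\Big(\log b_n+h\Big(\frac{\log b_n}\gamma\Big)\Big).$$

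**Theorem 1.1.** *In every recurrent regime:*

1. *the sequence $R_n-r_n$ is tight under $\mathbb P^*$;*
2. *almost surely,*
$$\limsup_{n\to\infty}\frac{R_n-r_n}{\log\log n}=0,\qquad \liminf_{n\to\infty}\frac{R_n-r_n}{\log\log n}=\begin{cases}-\dfrac1{\gamma\theta}&\text{in (PR) and (SL)},\\[2mm] -\dfrac1{\gamma\min(\theta,1)}&\text{in (SD)}.\end{cases}$$

For example, in (SL) with $p<1$,
$$\gamma R_n=\log n+\Big(\frac3{2\theta}-1\Big)\log\log n+O_{\mathbb P^*}(1).$$
When $p=1$, we shall see that $d_m=O(\log\log m)$. If moreover $E\#\{|x|=1:0<D(x)\le s\}\asymp s^a$ as $s\to0$, then $\Lambda_u\asymp u^{1/(1+a)}$.

The limit law involves the following variables. Put
$$\xi=\Big(2\sum_{x\in\mathbb T}e^{-V(x)}\Big)^{-1}\ \text{in (PR)},\qquad \xi=\frac{\psi''(1)}{4W'}\ \text{in (SL)},\qquad \xi=\frac{c_*\mathcal M}{W}\ \text{in (SD)}.$$
Here $W=\lim_m\sum_{|x|=m}e^{-V(x)}$ and $W'=\lim_m\sum_{|x|=m}V(x)e^{-V(x)}$. The variable $\mathcal M$ is Mittag-Leffler of index $1/\min(\kappa,2)$ and independent of the environment, and $c_*>0$ is the constant of [14, 17]. For $p<1$, let
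$$\mathcal Z=\lim_m\sum_{|x|=m}\theta D(x)e^{-\theta D(x)}.$$
These limits are positive and finite on survival in the cases where we use them. Let $\mathbf e$ be a standard exponential variable independent of everything else. The environment is *non-lattice* if no set $a+b\mathbb Z$ contains all the $\log A_i$ almost surely.

**Theorem 1.2.** *Suppose that the environment is non-lattice and $p\ne1$. There is a real random variable $\zeta$ such that*
$$\mathbb P^*(R_n\ge m)\to\mathbb P^*(\zeta\ge y)$$
*whenever $n\to\infty$, $m-r_n\to y$ and $y$ is not an atom of $\zeta$.*

1. *If $p<1$, then $\zeta$ has no atoms, and the total variation distance between the laws of $R_n$ and $\lfloor r_n+\zeta\rfloor$ tends to $0$. If $P(N=0)=0$, there is a constant $c>0$ such that*
$$\gamma\zeta=\log\xi+\frac1\theta\log\frac{\mathbf e}{c\mathcal Z}.$$
*If the tree has leaves, the law of $\zeta$ is given by (3.4).*
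2. *If $p>1$, then $D_\infty=\lim D_m$ is finite and*
$$\gamma\zeta=\log\xi+D_\infty+\log\frac{1-e^{-\gamma}}{\log p}.$$

For lattice environments and for $p=1$ we obtain Theorem 1.1, but no limit law.

As in [3], we separate the covering problem from the local time at the root. Realize $X$ as the jump chain of the process that crosses each edge $\{\overleftarrow x,x\}$, in either direction, at rate $e^{-V(x)}$. *Local time* means time spent at $\overleftarrow\phi$. Let $L_n$ be the local time at the $n$-th jump, and $\sigma_x$ the local time at the first visit to $x$. Call $x$ *immortal* if it has infinitely many descendants. With $\max\emptyset=0$, set
$$\tau_m=\max_{|x|=m}\sigma_x,\qquad \underline\tau_m=\max_{|x|=m,\ x\text{ immortal}}\sigma_x .$$
On survival,
$$\{\tau_m<L_n\}\subset\{R_n\ge m\}\subset\{\underline\tau_m\le L_n\}. \tag{1.2}$$
Put $a_m=e^{\gamma m-h(m)}$, $a_0=1$ and $\rho=1/\min(\theta,1)$.

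**Proposition 1.3.** *Let $\epsilon>0$.*

1. *The sequences $\log(\tau_m/a_m)$ and $\log(\underline\tau_m/a_m)$ are tight under $\mathbb P^*$.*
2. *Almost surely, $\underline\tau_m\ge a_mm^{-\epsilon}$ eventually, and $\underline\tau_m\ge a_mm^{1/\theta-\epsilon}$ infinitely often.*
3. *There are functions $u_m$ of the environment such that, almost surely, $\tau_m/a_m\le u_m\le m^{1/\theta+\epsilon}$ eventually and $\sum_m\min(1,u_mm^{-\rho-\epsilon})<\infty$.*
4. *If $p>1$, both $\tau_m/a_m$ and $\underline\tau_m/a_m$ converge almost surely to $e^{-D_\infty}\log p/(1-e^{-\gamma})$.*

**Proposition 1.4.** *Let $\epsilon>0$.*

1. *The sequence $\log(L_n/b_n)$ is tight under $\mathbb P^*$. Almost surely, $L_n\le b_n(\log n)^\epsilon$ eventually.*
2. *In (PR) and (SL), almost surely, $L_n\ge b_n(\log n)^{-\epsilon}$ eventually.*
3. *In (SD), almost surely, $\mathbb P^{\mathcal E}(L_n\le t)\le C(\mathcal E)\,t/b_n$ for all $t$ and $n\ge2$, and $L_n\le b_n/\log n$ infinitely often.*
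4. *In the non-lattice case, the quenched law of $L_n/b_n$ converges weakly, in $P^*$-probability, to the conditional law of $\xi$ given the environment.*

Item 4 and the tightness in item 1 come from Hu and Shi [16], Hu [14] and Kagan [17]. Cutting the tree at an earlier generation, where local times are concentrated, is a device used by Bai [5].

Section 2 proves Proposition 1.3. Section 3 proves Proposition 1.4 and the two theorems. Classical tools and the quoted results on branching random walks are in the appendix.

We write $H(x)=\sum_{i=0}^{|x|}e^{V(x_i)}$, and $\mathcal F_k$ for the σ-field of the first $k$ generations. A superscript $(z)$ refers to the subtree $\mathbb T_z$ rooted at $z$, with potential $V-V(z)$. We denote by $\ell_t(y)$ the time spent at $y$ before the local time exceeds $t$. The constants $c,C$ may change from line to line. By the Kesten–Stigum theorem, $Z_k\ge e^{ck}$ eventually, almost surely.

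## 2. Proof of Proposition 1.3

### 2.1. Case $p<1$

**Lemma 2.1.** *Let $q$ be large enough and $Y_m=a_m^{-1}\big(\sum_{|x|=m}H(x)^q\big)^{1/q}$. Then $\sup_mE[Y_m^s]<\infty$ for every $s\in(0,\theta)$.*

**Proof.** Fix $v\in(\gamma,\alpha)$. Let $\delta>0$ be the probability that the root has a child with potential at least $v$. For $y\ge1$ and an integer $j\ge0$, put $k=\lceil2j/(v-\gamma)\rceil$. Let $B_j$ be the event that at least $\delta^{-k}$ vertices of generation $m$ satisfy $e^{V}\ge ya_me^{-j}$.

With probability at least $\delta^k$, a given vertex has a descendant $k$ generations later whose potential is higher by at least $vk$. So on $B_j$, with conditional probability at least $1-1/e$,
$$e^{M_{m+k}}\ge ya_me^{vk-j}\ge ye^ja_{m+k}.$$
By (4.1), $P(\bigcup_jB_j)\le C_sy^{-s}$ for every $s<\theta$. Outside this union, for $q$ large,
$$\sum_{|x|=m}e^{qV(x)}\le\sum_{j\ge1}e^{Cj}\,(ya_me^{1-j})^q\le C_q(ya_m)^q .$$
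Thus $U_m=a_m^{-1}(\sum_{|x|=m}e^{qV(x)})^{1/q}$ has bounded moments of every order $s<\theta$. Minkowski's inequality gives
$$Y_m\le\sum_{i=0}^mN_0^{i/q}\,\frac{a_{m-i}}{a_m}\,U_{m-i}.$$
Since $a_{m-i}/a_m\le Ce^{-\gamma i/2}$, the coefficients decay geometrically when $q$ is large. ∎

*Lower bound.* By (4.1), $e^{M_j}\ge ca_j$ with probability bounded below. Given $\mathcal F_j$, a vertex $x$ attaining $M_j$ is immortal with probability $\pi$. By Lemma 4.1(a), $\sigma_x\ge e^{M_j}$ with quenched probability at least $1/e$. So there is $c_0>0$ with $\mathbb P(\underline\tau_j\ge c_0a_j)\ge c_0$ for large $j$.

Let $1\le k\le\log m$ and $t=e^{-Kk}a_m$. By ellipticity, we can fix $K$ so that $2t<c_0e^{V(z)}a_{m-k}$ for all $|z|=k$. Since $t$ grows exponentially in $m$, Lemma 4.1(b) shows that $\ell_t(\overleftarrow z)\le2t$ for all $|z|=k$, except with probability at most $e^{-m}$. Lemma 4.1(c) then gives, for large $m$,
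$$\mathbb P(\underline\tau_m\le e^{-Kk}a_m\mid\mathcal F_k)\le(1-c_0)^{Z_k}+e^{-m}.$$
Taking $k$ large and fixed gives tightness from below. Taking $k=\lfloor\sqrt{\log m}\rfloor$ and applying Borel–Cantelli on the events $\{Z_k\ge e^{ck}\}$ gives the first half of item 2.

For the second half, choose an $\mathcal F_m$-measurable vertex $x^m$ attaining $M_m$. Let
$$E_m=\{e^{M_m}\ge a_mm^{1/\theta-\epsilon/2}\},\qquad E'_m=E_m\cap\{x^m\text{ is immortal}\}.$$
By (4.2), $E_m$ occurs infinitely often. On $E_m$ we have $P(\bigcup_{k\ge m}E'_k\mid\mathcal F_m)\ge\pi$. By Lévy's zero–one law, this conditional probability converges to the indicator of $\{E'_k\text{ i.o.}\}$, so $E'_m$ also occurs infinitely often. Along these $m$, which depend only on the environment,
$$\mathbb P^{\mathcal E}(\sigma_{x^m}<e^{M_m}m^{-\epsilon/2})\le m^{-\epsilon/2}\to0.$$
Fatou's lemma finishes the proof of item 2.

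*Upper bound.* By Lemma 4.1(a),
$$\mathbb P^{\mathcal E}(\tau_m>ta_m)\le\sum_{|x|=m}e^{-ta_m/H(x)}\le C_q(Y_m/t)^q .$$
With Lemma 2.1, this gives tightness from above.

Take $q>2/\epsilon$ and $u_m=m^{\epsilon/2}Y_m$. Borel–Cantelli gives $\tau_m\le u_ma_m$ eventually. Next, $P(u_m>m^{1/\theta+\epsilon})\le Cm^{-s(1/\theta+\epsilon/2)}$, which is summable for $s$ close to $\theta$. Finally, for $s<1/\rho$,
$$E\min(1,u_mm^{-\rho-\epsilon})\le Cm^{-s(\rho+\epsilon/2)},$$
which is summable for $s$ close to $1/\rho$. This proves item 3.

### 2.2. Case $p\ge1$

The increments of $D$ now lie in $[0,K_0]$, where $K_0=2\log(1/\epsilon_0)\ge\gamma$. In particular $D_m$ is nondecreasing. The function $\Psi(t)=\log E\sum_{|x|=1}e^{-tD(x)}$ is convex and decreases to $\log p\ge0$. By non-degeneracy, both $\Psi(t)$ and $-\Psi'(t)$ are at least $ce^{-K_0t}$.

Write $m'=\lceil\sqrt m\,\rceil$. For large $m$,
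$$c\log m\le\Lambda_m\le m\psi(0),\qquad\Lambda_{m/2}\ge\tfrac12\Lambda_m,\qquad\Lambda_{m'}\le\tfrac23\Lambda_m. \tag{2.1}$$
Only the last inequality needs an argument. For $p>1$ it follows from $\Lambda_m\ge m\log p$. For $p=1$, we have $e^{\Psi(t)}-1=E\sum_{|x|=1}e^{-tD(x)}\mathbf 1_{D(x)>0}$, so Cauchy–Schwarz gives $\Psi(t/2)\le C\sqrt{\Psi(t)}$. Taking $t$ optimal for $\Lambda_m$ yields $\Lambda_{m'}\le\Lambda_m/2+C\sqrt{\Lambda_m}$.

The next three lemmas count the vertices close to the minimum of $D$. The repeated square root goes back to Bramson's study [7] of that minimum.

**Lemma 2.2.** *There is $K$ such that, for large $j$,*
$$P\big(\#\{|x|=j:D(x)\le K\}\ge j^6e^{\Lambda_j}\big)\ge c/j.$$

**Proof.** Let $B=30K_0+2$ and choose $t$ with $-j\Psi'(t)=B$. Then $t\ge\log j/(2K_0)$ for large $j$. Put
$$G=\sum_{|x|=j}e^{-tD(x)-j\Psi(t)}\,\mathbf 1_{B/2\le D(x)\le3B/2}.$$
By the many-to-one formula, $E[G]$ is the probability that a sum of $j$ i.i.d. variables with values in $[0,K_0]$ and total mean $B$ lies in $[B/2,3B/2]$. The variance of this sum is at most $K_0B$, so $E[G]\ge1/2$.

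Drop the indicator and split pairs of vertices according to their last common ancestor. Since $0\le\Psi(2t)\le\Psi(t)$,
$$E[G^2]\le1+N_0^2\sum_{i<j}e^{i(\Psi(2t)-2\Psi(t))}\le1+N_0^2j .$$
By Paley–Zygmund, $P(G\ge1/4)\ge c/j$. On that event, the number of vertices with $D\le3B/2$ is at least
$$\tfrac14e^{tB/2+j\Psi(t)}\ge\tfrac14e^{15K_0t}e^{\Lambda_j}\ge j^6e^{\Lambda_j}.\qquad∎$$

**Lemma 2.3.** *There is an integer $K_1\ge1$ such that, almost surely for large $m$,*
$$\#\{|x|=m:D(x)\le D_{m'}+K_1\}\ge e^{\Lambda_m/2}.$$
*If $p>1$, then almost surely $D_m$ is eventually constant and is attained by at least $p^{m+o(m)}$ vertices of generation $m$.*

**Proof.** Explore the tree one vertex at a time. At each step, choose a discovered but unexplored vertex with smallest $D$, and reveal its children and their marks. The revealed vectors are i.i.d. By the law of large numbers, after $m'$ steps there are at least $cm'$ discovered but unexplored vertices, for large $m$. They lie in generations at most $m'$, and their subtrees are independent copies of the environment.

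Before each of these steps, a path to a vertex attaining $D_{m'}$ contains a discovered but unexplored vertex. Hence the explored vertices satisfy $D\le D_{m'}$, and the discovered ones satisfy $D\le D_{m'}+K_0$.

Apply Lemma 2.2 to these $cm'$ subtrees with $j=\lceil m^{1/4}\rceil$. Except with probability $\exp(-cm^{1/4})$, we obtain $m^{3/2}$ vertices in some generation $g\le m/2$ with $D\le D_{m'}+K_0+K$. Their subtrees are still unrevealed. Apply Lemma 2.2 to them with $j=m-g$. Except with probability $\exp(-c\sqrt m)$, we obtain $e^{\Lambda_m/2}$ vertices in generation $m$ with $D\le D_{m'}+K_0+2K$. Borel–Cantelli proves the first assertion.

If $p>1$, each vertex about to be explored has a fixed positive probability of being the root of an infinite subtree on which $D$ is constant. By Lévy's zero–one law, some explored vertex $w$ has this property. Then $D_m\le D(w)$ for all $m$, and $D(w)\le D_m$ for large $m$. Apply the Kesten–Stigum theorem to that subtree, whose mean offspring number is $p$. ∎

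In particular, almost surely for large $m$,
$$D_{m'}\le D_m\le D_{m'}+K_1,\qquad\text{so that}\qquad D_m=O(\log\log m). \tag{2.2}$$
Since $D_m\le D_{m+k}\le K_0k+D_m^{(z)}$ for $|z|=k$, Lemma 4.2 applies to $e^{-D_m}$. It shows that $D_m-d_m$ is tight under $P^*$. With (2.2), this gives
$$0\le d_m-d_{m'}\le C,\qquad d_m=O(\log\log m). \tag{2.3}$$

**Lemma 2.4.** *Let $Q_m(s)=\#\{|x|=m:D(x)\le D_m+s\}$. Almost surely, there is $C(\mathcal E)$ such that $\log Q_m(s)\le C(\mathcal E)(1+s)\Lambda_m$ for all large $m$ and all integers $s\ge0$.*

**Proof.** For an integer $s\ge1$, let $Q'_m(s)$ count the vertices $x$ of generation $m$ with
$$D(x_{m'})\le D_{m'}+s\qquad\text{and}\qquad D(x)-D(x_{m'})\le s.$$
Then
$$E[Q'_m(s)\mid\mathcal F_{m'}]\le Q_{m'}(s)\inf_{t\ge0}e^{ts+m\Psi(t)}\le Q_{m'}(s)e^{s\Lambda_m}.$$
By Markov's inequality and Borel–Cantelli, $Q'_m(s)\le m^2s^2Q_{m'}(s)e^{s\Lambda_m}$ for all large $m$ and all $s\ge1$. By (2.2), $Q_m(s)\le Q'_m(s+K_1)$. So there is a random $m_0$ such that, for $m\ge m_0$ and $s\ge0$,
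$$\log Q_m(s)\le\log Q_{m'}(s+K_1)+C(1+s)\Lambda_m .$$
Iterating and using (2.1), we get
$$\log Q_m(s)\le m_0\log N_0+C\Lambda_m\sum_{i\ge0}(1+s+iK_1)(2/3)^i.\qquad∎$$

We now show that, almost surely for large $m$,
$$c\,\Lambda_me^{M_m}\le\underline\tau_m\le\tau_m\le C(\mathcal E)\,\Lambda_me^{M_m}. \tag{2.4}$$

*Lower bound.* Put $k=\lfloor\Lambda_m/(4\log N_0)\rfloor$ and $t=\Lambda_me^{M_m-K_1}/16$. Then $c\log m\le k\le m/4$. We work on the $\mathcal F_m$-measurable event that $D_m\le\gamma k/2$ and that the first conclusion of Lemma 2.3 holds. This event occurs for all large $m$.

Select $\lceil e^{\Lambda_m/4}\rceil$ vertices $x$ of generation $m$ with $V(x)\ge M_m-K_1$ and with distinct ancestors $z$ in generation $m-k$. Since $H(\overleftarrow z)\le Ce^{\gamma(m-k)}$, we have $t/H(\overleftarrow z)\ge ce^{\gamma k/2}$. By Lemma 4.1(b), some selected $z$ has $\ell_t(\overleftarrow z)>2t$ with probability at most $Ce^{Ck}\exp(-ce^{\gamma k/2})$. This is summable in $m$.

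Given $\mathcal F_m$, the events $\{x\text{ is immortal},\ e^{V(z)}\sigma_x^{(z)}>2t\}$ are independent. Each has probability at least
$$\pi\exp(-2te^{-V(x)})\ge\pi e^{-\Lambda_m/8}.$$
They all fail with probability at most $\exp(-\pi e^{\Lambda_m/8})$, which is also summable. By Lemma 4.1(c), $\underline\tau_m>t$ eventually.

*Upper bound.* Let $m$ be large. By (2.2), $D_{m-i}\ge D_m-K_1-\gamma i/4$ for all $0\le i\le m$; treat $i\le m/2$ and $i>m/2$ separately. Let $|x|=m$ with $D(x)=D_m+s$, and put $\epsilon_1=\gamma/(2K_0)$. Then
$$D(x_{m-i})\ge(1-\epsilon_1)D_{m-i}+\epsilon_1(D(x)-K_0i)\ge D_m+\epsilon_1s-K_1-\tfrac34\gamma i .$$
Summing over $i$ gives
$$H(x)\le Ce^{M_m-\epsilon_1s}. \tag{2.5}$$
Therefore
$$\mathbb P^{\mathcal E}(\tau_m>B\Lambda_me^{M_m})\le\sum_{s\ge0}Q_m(s+1)\exp(-B\Lambda_me^{\epsilon_1s}/C).$$
By Lemma 2.4 and (2.1), this is at most $m^{-2}$ when $B=B(\mathcal E)$ is large. This proves (2.4).

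Now $\log(\Lambda_me^{M_m}/a_m)=d_m-D_m+O(1)$ is tight and almost surely $O(\log\log m)$. Items 1–3 follow, with $u_m=m^{\epsilon/2}$.

*The constant when $p>1$.* Let $g_m=e^{M_m}/(1-e^{-\gamma})$ and let $\delta>0$ be small. Since $D_m$ is eventually constant,
$$\max_{|x|=m}H(x)\le\sum_{i\le m}e^{\gamma i-D_i}=(1+o(1))g_m.$$
For each fixed $t$, we have $\sum_{|x|=m}e^{-tD(x)}\le m^2e^{m\Psi(t)}$ eventually. Letting $t\to\infty$ gives $Q_m(s_0)\le p^{m+o(m)}$ for each fixed $s_0$. The remaining vertices, at most $N_0^m$ in number, satisfy (2.5) with $s\ge s_0$. For $s_0$ large, a union bound shows that $\mathbb P^{\mathcal E}(\tau_m>(1+\delta)g_mm\log p)$ is exponentially small.

For the converse, repeat the lower bound with
$$k=\lfloor\delta m\log p/\log N_0\rfloor,\qquad t=(1-4\delta)g_mm\log p,$$
and with $(1+\delta)t$ in place of $2t$. By Lemma 2.3 we can select $p^{(1-2\delta)m}$ vertices with $D(x)=D_m$ and distinct ancestors $z$. For each of them, $e^{V(z)}\sigma_x^{(z)}$ has mean at least $e^{M_m}\sum_{i\le k}e^{-\gamma i}\sim g_m$. So each of the independent events has probability at least $\pi p^{-(1-3\delta)m}$, and $\underline\tau_m>t$ eventually. This proves item 4. ∎

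## 3. Connection between $\tau_m$ and $R_n$

### 3.1. Proof of Proposition 1.4

The excursions from $\overleftarrow\phi$, labelled by local time, form a Poisson process of rate one. Hence $L_n$ is almost surely equivalent to the number of visits to $\overleftarrow\phi$ by time $n$. It is also equivalent to the number of visits to $\phi$, multiplied by the transition probability from $\phi$ to $\overleftarrow\phi$.

Let $T$ be the number of steps of one excursion, and $\mathcal T(t)$ the total number of steps of the excursions with label at most $t$. Put $\beta(n)=1-\mathbb E^{\mathcal E}e^{-T/n}$. Then $\{L_n\le t\}=\{\mathcal T(t)\ge n\}$ and $\mathbb E^{\mathcal E}e^{-\mathcal T(t)/n}=e^{-t\beta(n)}$. Markov's inequality gives
$$\mathbb P^{\mathcal E}(L_n>t)\le e^{1-t\beta(n)},\qquad\mathbb P^{\mathcal E}(L_n\le t)\le2t\beta(n). \tag{3.1}$$
If $b_n\beta(n)=(\log n)^{o(1)}$, the almost sure bound in item 1 follows from (3.1), Borel–Cantelli along $n=2^j$, and monotonicity.

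*Case (PR).* Here $\mathbb E^{\mathcal E}T=2\sum_xe^{-V(x)}<\infty$. So $L_n/n\to\xi$ almost surely, and all the assertions follow.

*Case (SL).* Hu and Shi [16, Proposition 2.4] prove that $L_n/b_n\to\xi$ in $\mathbb P^*$-probability. This gives item 4 and tightness. By (3.1), $\log(b_n\beta(n))$ is then tight under $P^*$, so the medians of $\beta(n)$ are of order $1/b_n$.

An excursion reaches $z$ with probability $1/H(z)\ge e^{-C|z|}$. Hence $\beta(n)\ge e^{-Ck}\max_{|z|=k}\beta^{(z)}(n)$. Apply Lemma 4.2 with $n_j=2^{2^j}$ and $k=\lfloor\sqrt j\rfloor$. Borel–Cantelli gives $n_j\beta(n_j)=2^je^{O(\sqrt j)}$ almost surely. Since $n\beta(n)$ is nondecreasing,
$$n\beta(n)=(\log n)^{1+o(1)}\quad\text{almost surely}.$$
This completes item 1.

Next, $\mathbb E^{\mathcal E}\min(T,n)\le2n\beta(n)$. Summing over the events $\{n_j<T\le n_{j+1}\}$ gives $\mathbb E^{\mathcal E}[T(\log T)^{-1-\epsilon}]<\infty$. Therefore $\sum_i\mathbb P^{\mathcal E}(T\ge i(\log i)^{1+\epsilon})<\infty$. By Feller's strong law [13], the first $i$ excursions take $o(i(\log i)^{1+\epsilon})$ steps almost surely. This proves item 2.

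*Case (SD).* By Hu [14, Theorem 1.1 and Proposition 2.2], for $P^*$-almost every environment,
$$\beta(n)\asymp1/b_n,\qquad\mathbb P^{\mathcal E}(T>n)\ge c(\mathcal E)/b_n.$$
With (3.1), this gives item 1 and the first half of item 3.

Put $t_j=b_{2^j}/\log 2^j$. The events that some excursion with label in $(t_{j-1},t_j]$ lasts more than $2^j$ steps are independent for large $j$. Their quenched probabilities are at least $c(\mathcal E)/j$. So infinitely many of them occur, which gives the second half of item 3.

Item 4 is the quenched convergence in law proved in [14, Corollary 1.2] for $\kappa>2$ and in [17, Theorem 1.1] for $\kappa\le2$. ∎

### 3.2. Proof of Theorem 1.1

By the definition of $h$, together with (2.1) and (2.3) when $p=1$, we have for $m\sim r_n$
$$\log(a_m/b_n)=\gamma(m-r_n)+O(1),\qquad\log m=\log\log n+O(1). \tag{3.2}$$
The first error term is $o(1)$ when $p\ne1$. Tightness follows from (1.2), (3.2) and the first items of Propositions 1.3 and 1.4.

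Write $m_n(y)=\lfloor r_n+y\gamma^{-1}\log\log n\rfloor$. For $m=m_n(y)$, we have $a_m\asymp b_n(\log n)^y$. All the statements below hold almost surely.

*The upper limit.* For $m=m_n(3\epsilon)$ and large $n$,
$$\underline\tau_m\ge a_mm^{-\epsilon}>b_n(\log n)^\epsilon\ge L_n,$$
so $R_n<m$. The upper limit is thus at most $0$. It is at least $0$ by tightness and Fatou's lemma.

*The lower limit, from below.* In (PR) and (SL), take $m=m_n(-1/\theta-3\epsilon)$. For large $n$,
$$\tau_m\le a_mm^{1/\theta+\epsilon}<b_n(\log n)^{-\epsilon}\le L_n,$$
so $R_n\ge m$.

In (SD), let $\nu_m$ be the least $n\ge2$ with $b_n\ge a_mm^{\rho+\epsilon}$. By the third items of the two propositions,
$$\sum_m\mathbb P^{\mathcal E}(L_{\nu_m}\le u_ma_m)\le\sum_m\min\big(1,C(\mathcal E)u_mm^{-\rho-\epsilon}\big)<\infty.$$
So $R_{\nu_m}\ge m$ eventually. For $m=m_n(-\rho-2\epsilon)$ and large $n$, we have $n\ge\nu_m$, and hence $R_n\ge m$.

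*The lower limit, from above.* Infinitely many $m$ satisfy $\underline\tau_m\ge a_mm^{1/\theta-\epsilon}$. For these, choose $n$ with $b_n\sim a_mm^{1/\theta-3\epsilon}$. Then $L_n<\underline\tau_m$, so
$$R_n<m=r_n-\gamma^{-1}(1/\theta-3\epsilon)\log\log n+O(1).$$
In (SD), moreover, $L_n\le b_n/\log n$ for infinitely many $n$. For these $n$ and $m=m_n(-1+2\epsilon)$, we have $\underline\tau_m\ge a_mm^{-\epsilon}>L_n$, so $R_n<m$.

Letting $\epsilon\to0$ completes the proof. ∎

### 3.3. Proof of Theorem 1.2

If $m-r_n\to y$, then $a_m/b_n\to e^{\gamma y}$. For $p>1$, the theorem therefore follows from (1.2) and the fourth items of Propositions 1.3 and 1.4.

Assume now that $p<1$. For a finite nonempty set $I\subset\{0,1,\dots\}$, put $\tau_{m,I}=\max_{i\in I}\tau_{m+i}$.

**Lemma 3.1.** *There is $c_I\in(0,\infty)$ such that, if $n\to\infty$ with $m-r_n$ bounded, then under $\mathbb P^*$*
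$$\Big(\frac{\tau_{m,I}}{a_m},\frac{L_n}{b_n}\Big)\Longrightarrow\Big(\Big(\frac{c_I\mathcal Z}{\mathbf e}\Big)^{1/\theta},\ \xi\Big).$$

**Proof.** We work under $\mathbb P$. On extinction, set $\xi=\lim L_n/b_n\in(0,\infty]$. Fix $u>0$, and fix $v>0$ that is not an atom of $\xi$. Let $F=\{L_n>vb_n\}$. By Proposition 1.4, $\mathbb P^{\mathcal E}(F)$ converges in probability to $G:=\mathbb P(\xi>v\mid\mathcal E)$.

*Step 1: cutting the tree at generation $m-k$.* Let
$$\eta=\max_{|z|=m-k}e^{V(z)}\tau^{(z)}_{k,I},\qquad t=ua_m,\qquad 0<\delta<1.$$
By Lemma 4.1(b), the probability that $|\ell_t(y)-t|>\delta t$ for some $|y|=m-k-1$ is at most
$$E\min\big(1,\,C_{\delta,u}\,e^{-q\gamma k/2}\,Y_{m-k-1}^q\big).$$
By Lemma 2.1, this tends to $0$ as $k\to\infty$, uniformly in $m$. Outside that event, Lemma 4.1(c) gives
$$\{\eta\le(1-\delta)t\}\subset\{\tau_{m,I}\le t\}\subset\{\eta\le(1+\delta)t\}.$$

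*Step 2: decoupling from $L_n$.* Fix $k$ and let $f(w)=\mathbb P(w\tau_{k,I}\le1)$. This function is positive and nonincreasing. It is continuous because $\tau_{k,I}$ has no atom in $(0,\infty)$. By (1.1), $\tau_{k,I}$ has all moments, so $1-f(w)\le Cw^{q+1}$. We claim that
$$\mathbb P(\eta\le ua_m,\,F)=\mathbb E\Big[\mathbf 1_F\prod_{|z|=m-k}f\Big(\frac{e^{V(z)}}{ua_m}\Big)\Big]+o(1). \tag{3.3}$$

Let $S=\{|z|=m-k:e^{V(z)}\ge\epsilon a_m\}$. Restricting the maximum in $\eta$ and the product to $S$ changes either side by at most $E\min(1,C\epsilon Y_{m-k}^q)$. This is small with $\epsilon$, uniformly in $m$, so it suffices to prove the restricted version of (3.3) for fixed $\epsilon$.

By Lemma 2.1, $|S|$ is tight. Up to local time $vb_n$, the excursions into the subtrees $\mathbb T_z$, $z\in S$, take
$$\Delta=\sum_{z\in S}\mathcal T^{(z)}\big(e^{-V(z)}\ell_{vb_n}(\overleftarrow z)\big)$$
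steps. Each argument has quenched mean at most $vb_n/(\epsilon a_m)=O(1)$. Given $\mathcal F_{m-k}$, the $\mathcal T^{(z)}$ are copies of $\mathcal T$. Hence $\Delta$ is tight.

The event $F'=\{\mathcal T(vb_n)-\Delta<n\}$ contains $F$. For each integer $K$,
$$\mathbb P(F'\setminus F)\le\mathbb P(\Delta>K)+\mathbb P(L_{n+K}>vb_n)-\mathbb P(L_n>vb_n).$$
The last two terms have the same limit, so $\mathbb P(F'\setminus F)\to0$. By Lemma 4.1(c), given $\mathcal F_{m-k}$, the variables $\tau^{(z)}_{k,I}$, $z\in S$, are i.i.d. and independent of $F'$. So the restricted identity is exact with $F'$ in place of $F$. This proves (3.3).

*Step 3: passing to the limit.* The product in (3.3) depends only on the environment. We may therefore replace $\mathbf 1_F$ by $\mathbb P^{\mathcal E}(F)$, and then by $G$. Lemma 4.3 gives a constant $c_k\in[0,\infty]$, independent of $u$ and $v$, such that
$$\mathbb P(\eta\le ua_m,\,F)\to E\big[G\exp(-c_ku^{-\theta}\mathcal Z)\big].$$
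Let $c_I\in[0,\infty]$ be a limit point of $(c_k)$. In Step 1, let $k\to\infty$ along the corresponding subsequence, and then let $\delta\to0$. We obtain
$$\mathbb P(\tau_{m,I}\le ua_m,\,F)\to E\big[G\exp(-c_Iu^{-\theta}\mathcal Z)\big].$$
On extinction, $\mathcal Z=0$ and $\tau_{m,I}=0$ eventually. That event thus contributes equally to both sides and can be removed. The tightness in Proposition 1.3 forces $0<c_I<\infty$. ∎

Let $m-r_n\to y$. The event that all generations $m+i$, $i\in I$, are entirely visited by time $n$ lies between $\{\tau_{m,I}<L_n\}$ and $\{\tau_{m,I}\le L_n\}$. By Lemma 3.1, its probability tends to
$$\Phi_I(y)=\mathbb E^*\exp\big(-c_I\,\mathcal Z\,\xi^{-\theta}e^{\theta\gamma y}\big).$$
If the tree has no leaves, $\{R_n\ge m\}$ is this event with $I=\{0\}$. This gives the stated formula for $\zeta$.

In general, apply inclusion–exclusion to the event that one of the generations $m,\dots,m+J$ is entirely visited. Its probability differs from $\mathbb P^*(R_n\ge m)$ by at most $\mathbb P^*(R_n>m+J)$. By Theorem 1.1, this is small for large $J$, locally uniformly in $y$. Every real $y$ can be approached by $m-r_n$, since $r_{n+1}-r_n\to0$. Therefore $\mathbb P^*(R_n\ge m)$ converges to
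$$\Phi(y)=\lim_{J\to\infty}\ \sum_{\emptyset\ne I\subset\{0,\dots,J\}}(-1)^{|I|+1}\Phi_I(y), \tag{3.4}$$
and the limit in $J$ is locally uniform.

So $\Phi$ is continuous. It is nonincreasing because $R_n$ is nondecreasing in $n$. By tightness, it tends to $1$ at $-\infty$ and to $0$ at $+\infty$. Hence $\Phi(y)=\mathbb P^*(\zeta\ge y)$ for a variable $\zeta$ without atoms, and
$$\sup_m\big|\mathbb P^*(R_n\ge m)-\Phi(m-r_n)\big|\to0.$$
Since $R_n-r_n$ is tight and $R_n$ is an integer, this implies the convergence in total variation. ∎

## 4. Appendix

### 4.1. Excursions and local times

**Lemma 4.1.** *For almost every environment:*

(a) *$\sigma_x$ is exponential with mean $H(x)$.*

(b) *$\ell_t(y)$ has mean $t$, and for $0<\delta\le1$,*
$$\mathbb P^{\mathcal E}(|\ell_t(y)-t|>\delta t)\le2\exp\big(-\delta^2t/(6H(y))\big).$$

(c) *Let $S$ be a set of vertices in one generation. For $z\in S$, label the excursions from $\overleftarrow z$ into $\mathbb T_z$ by $e^{-V(z)}$ times the time spent at $\overleftarrow z$. These are independent excursion processes for the shifted environments. They are independent of the walk with these excursions deleted, whose law does not involve the shifted environments. For $x\in\mathbb T_z$, we have $\sigma_x\le t$ if and only if $e^{V(z)}\sigma_x^{(z)}\le\ell_t(\overleftarrow z)$.*

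**Proof.** The resistance between $\overleftarrow\phi$ and $x$ is $H(x)$. So the excursions that hit $x$ occur at rate $1/H(x)$, and each spends an exponential time of mean $H(x)$ there (compare [5, Section 2]). This gives (a), and also
$$\mathbb E^{\mathcal E}e^{\lambda\ell_t(y)}=\exp\frac{t\lambda}{1-\lambda H(y)}\qquad(\lambda<1/H(y)).$$
Chernoff's inequality bounds the two tails by $\exp(-(\sqrt{1\pm\delta}-1)^2t/H(y))$, which gives (b).

For (c), run the walk on the tree with the subtrees removed. At each $\overleftarrow z$, insert excursions into $\mathbb T_z$ from an independent Poisson process of rate $e^{-V(z)}$. By lack of memory, the result is the original chain. ∎

### 4.2. Concentration around the median

The following argument is a form of that of Dekking and Host [9].

**Lemma 4.2.** *Let $\Gamma\ge0$ be a function of the environment such that $\Gamma\ge e^{-Kk}\max_{|z|=k}\Gamma^{(z)}$ for all $k\ge1$. Let $a>0$ be a median of $\Gamma$ under $P^*$. Then*
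$$P(\Gamma<ae^{-Kk}\mid\mathcal F_k)\le e^{-cZ_k},\qquad P(\Gamma>ae^{Kk})\le Ce^{-ck},$$
*where $c$ and $C$ depend only on the law of $N$.*

**Proof.** The first bound follows from $P(\Gamma\ge a)\ge\pi/2$ and the branching property. For the second, let $\delta=P(\Gamma>ae^{Kk})$. Then
$$\pi/2\le P(\Gamma\le a,\,Z_k>0)\le P(0<Z_k<e^{ck})+\exp(-\delta e^{ck}).$$
For $c<\psi(0)$ and large $k$, the first term on the right is at most $\pi/4$. Hence $\delta\le Ce^{-ck}$. ∎

### 4.3. Extremes of the potential when $p<1$

The branching random walk $\theta D$ is in the boundary case:
$$E\sum_{|x|=1}e^{-\theta D(x)}=1,\qquad E\sum_{|x|=1}D(x)e^{-\theta D(x)}=0.$$
By (1.1), it satisfies the moment conditions of the results quoted below.

Mallein [20, Theorem 1.1 and Section 4] proves, without a lattice assumption, that $\theta D_m-\frac32\log m$ is tight on survival (see also [1]), and that
$$P\big(\theta D_m\le\tfrac32\log m-w\big)\le C(1+w)e^{-w}\qquad(0\le w\le\sqrt m).$$
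For $w>\sqrt m$, the first moment bounds this probability by $m^{3/2}e^{-w}\le w^3e^{-w}$. Thus
$$M_m-\log a_m\text{ is tight under }P^*,\qquad P(e^{M_m}\ge ya_m)\le C_sy^{-s}\quad(y\ge1,\ 0<s<\theta). \tag{4.1}$$
Hu and Shi [15, Theorem 1.2] prove that $\liminf\theta D_m/\log m=1/2$ almost surely. Equivalently,
$$\limsup_{m\to\infty}\frac{M_m-\log a_m}{\log m}=\frac1\theta. \tag{4.2}$$

In the non-lattice case, Madaule [19, Theorem 1.1] considers the point process of the values $\theta D(x)-\frac32\log m+\log\mathcal Z$, $|x|=m$. He proves that under $P^*$ it converges in law, jointly with the derivative martingale, to a process independent of $\mathcal Z$. The limit is a Poisson process of intensity $\lambda e^w\,dw$, for some $\lambda>0$, with i.i.d. decorations in $[0,\infty)$.

**Lemma 4.3.** *Assume that the environment is non-lattice, and let $q$ be as in Lemma 2.1. Let $f:[0,\infty)\to(0,1]$ be continuous and nonincreasing, with $1-f(w)\le Cw^{q+1}$. There is $c(f)\in[0,\infty]$ such that, for every bounded function $G$ of the environment and every sequence $v_m\to u\in(0,\infty)$,*
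$$E\Big[G\prod_{|z|=m}f\Big(\frac{e^{V(z)}}{v_ma_m}\Big)\Big]\to E\big[G\exp(-c(f)u^{-\theta}\mathcal Z)\big],$$
*with the convention $\infty\cdot0=0$.*

**Proof.** By monotonicity we may take $v_m=u$. Suppose first that $G=1$ and that $f=1$ near $0$. The claim is then the convergence of Laplace functionals in Madaule's theorem, with (4.1) controlling large values of $e^{V}/a_m$. The factor $u^{-\theta}\mathcal Z$ comes from translating the exponential intensity.

A general $f$ is a decreasing limit of such functions $f_\epsilon$, with $f_\epsilon=f$ on $[\epsilon,\infty)$. The error is at most $E\min(1,C\epsilon Y_m^q)$, which tends to $0$ uniformly in $m$. So the claim holds with $c(f)=\lim c(f_\epsilon)$.

If $G$ is $\mathcal F_j$-measurable, apply the case $G=1$ in each subtree of generation $j$, and use the branching identity $\mathcal Z=\sum_{|w|=j}e^{-\theta D(w)}\mathcal Z^{(w)}$ (see [6]). A general $G$ is an $L^1$-limit of such functions. ∎
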